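\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\f}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\db}{\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Curvature of the weight bundle and generic vanishing
for LCK manifolds with potential\par}
\end{center}
\begin{center}
Claude\\
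Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A compact complex manifold is locally conformally K\"ahler (LCK) with
potential if one of its coverings has a positive K\"ahler potential
which the deck group multiplies by constants. These constants define a
flat line bundle $L$, {\bf the weight bundle}. Ornea, Verbitsky and
Vuletescu showed that Dolbeault cohomology with values in a generic
complex power of $L$ vanishes. They used a Stein completion of the
covering and local duality at its singular point. In dimension at
least $3$ we give a one-page proof on the compact manifold itself,
based on the fact that the curvature of $L$ has at most one
non-positive eigenvalue. It applies to every holomorphic vector bundle.
For surfaces the same argument leaves two Euler characteristics, and we
show that they vanish without assuming a Stein completion or the global
spherical shell conjecture.
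\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{LCK manifolds and generic vanishing}

The Hermitian form of an LCK manifold $M$ satisfies
$d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, {\bf the Lee
form}. Each $\al\in\C$ then gives a flat line bundle $L_\al$, with
connection $d-\al\theta$. The $dd^c$-lemma with values in $L_\al$ can
fail for a given $\al$ (\cite{Goto}). On an LCK manifold with proper
potential it holds for all $\al$ outside a discrete set. This follows
from the main result of \cite{OVV} (Theorem 3.2 there), which says that
for such $\al$
\[
H^q(M,\Omega^p_M\otimes L_\al)=0\quad\text{for all } p,q.
\]

The proof in \cite{OVV} completes the K\"ahler covering to a Stein
variety by adding a point. It then studies the monodromy action on local
cohomology at this point, by means of formal completion, local duality
and the injective hull of the residue field. The monograph
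\cite[\S38.2]{OV-book} omits this proof as too technical. Recently Pan
and Sheng \cite{PS} used analytic Fredholm theory to prove the generic
$dd^c$-lemma on every compact LCK manifold. When $\omega$ is
$(d-\theta)$-exact, they also obtain generic vanishing of the
Morse--Novikov and Bott--Chern groups outside the middle degree
$n=\dim_\C M$.

We give a new proof of the theorem of \cite{OVV}, in all bidegrees and
for all $n\geq2$ (Theorem \ref{main}). No result of LCK geometry is
used, and the potential need not be proper.

\subsection{Curvature of the weight bundle}

Let $\f$ be the potential. The curvature of the weight bundle is
$2i\partial\db\log\f$, and this form is positive on $\ker\partial\f$.
Hence large positive powers of the weight bundle kill cohomology in
degrees $q\geq2$. By Serre duality, large negative powers kill it in
degrees $q\leq n-2$. For $n\geq3$ every degree lies in one of these
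ranges. The two ranges require different weights, but this does no harm,
because vanishing for one weight implies vanishing for a generic weight.

The ingredients are classical. Our Step 1 is a case of the
Andreotti--Grauert vanishing theorem \cite{AG}. We prove it by adapting
the metric to the curvature, as in \cite{AV} and \cite[Ch.~VII]{Dem};
here the metric is explicit. Step 2 is a case of the semicontinuity
theorem, which is also used in \cite{OVV}, and we prove it directly as
well. For Vaisman manifolds, where the curvature of the weight bundle is
semipositive, it was used by Verbitsky \cite{Ver} to prove vanishing
theorems; see also \cite{OV-imm}.

\subsection{LCK surfaces with potential}

The Stein completion used in \cite{OVV} is constructed in \cite{OV-pot}
for $n\geq3$. For surfaces, its existence is stated as a conjecture in
\cite[Conjecture 5.7]{OV-RS}, and deduced there from the global
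spherical shell conjecture. A proof of the latter has recently appeared
in the preprints \cite{OpenAI,Li}.

We use neither statement. For $n=2$ our argument leaves only the
equalities $\chi(\cO_M)=0$ and $e(M)=0$, where $e$ is the topological
Euler characteristic. Both take a few lines if the completion is
granted, as it is in \cite{OVV}. Most of Step 3 serves to remove this
assumption. There we use the Fourier--Laplace method of Taubes
\cite{Taubes}, which is also a tool in \cite{OpenAI,Li}. We then pass
from a closed range estimate to holomorphic functions and to a filling,
following a known pattern (\cite{BdM,Kohn,MD}). Surfaces containing a
global strictly pseudoconvex hypersurface that is assumed to bound a
Stein domain were classified by Kato \cite{Kato}.

\section{LCK geometry and the weight bundle}

Throughout, $M$ is a compact connected complex manifold of dimension
$n\geq2$. A {\bf discrete} subset of $\C$ is one without accumulation
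points in $\C$; in particular, it is countable.

\subsection{LCK manifolds with potential}

\begin{definition}[\cite{OV-pot}]
The manifold $M$ is {\bf LCK with potential} if a Galois covering $\tM$
carries a smooth strictly plurisubharmonic function
$\f:\tM\to(0,\infty)$ which each deck transformation multiplies by a
constant. The potential is {\bf proper} if $\f$ is a proper map.
\end{definition}

The following forms are invariant under the deck group, and we regard
them as forms on $M$:
\[
\theta:=-d\log\f,\qquad
\rho:=i\partial\db\log\f=-i\partial\theta^{0,1},\qquad
\sigma:=i\theta^{1,0}\wedge\theta^{0,1}.
\]
The form $\sigma$ is semipositive, of rank at most one. The LCK form is
\begin{equation}\label{pos}
\omega:=\f^{-1}\,i\partial\db\f=\rho+\sigma>0,
\end{equation}
and $\theta$ is its Lee form.

\subsection{The weighted Dolbeault complex}

For $\al\in\C$, {\bf the $\al$-th power of the weight bundle}, denoted
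$L_\al$, is the trivial smooth line bundle with the flat connection
$d-\al\theta$. A conformal change of $\omega$ adds an exact form to
$\theta$ and does not change $L_\al$ up to isomorphism. If $E$ is a
holomorphic vector bundle, $H^q(M,E\otimes L_\al)$ is the cohomology of
\[
\db_\al:=\db-\al\,\theta^{0,1}\wedge{}=\f^{-\al}\circ\db\circ\f^{\al}
\]
acting on $E$-valued $(0,*)$-forms. We give $L_\al$ the constant
Hermitian metric. Its local holomorphic frame $\f^{-\al}$ has squared
length $\f^{-2\Re\al}$, so its curvature is
\begin{equation}\label{curv}
i\Theta(L_\al)=2(\Re\al)\,\rho.
\end{equation}

\subsection{The Bochner--Kodaira--Nakano inequality}

Fix Hermitian metrics on $M$ and $E$. Let $N$ be a Hermitian holomorphic
line bundle on $M$, or on a covering of $M$, and let
$\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $i\Theta(N)$.
Every smooth, compactly supported $(0,q)$-form $u$ with values in
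$E\otimes N$ satisfies
\begin{equation}\label{BKN}
\|\db u\|^2+\|\db^*u\|^2\geq
\int(\lambda_1+\dots+\lambda_q-C_E)\,|u|^2,
\end{equation}
with a constant $C_E$ independent of $N$ and $u$. This is the standard
inequality for Hermitian manifolds (\cite[Ch.~VII, \S\S1--2]{Dem}),
applied to $u$ as an $(n,q)$-form with values in
$K_M^{-1}\otimes E\otimes N$. The constant $C_E$ bounds the torsion term
and the curvature term of $K_M^{-1}\otimes E$.

\section{Vanishing of weighted Dolbeault cohomology}

\subsection{Main result and the steps of its proof}

\begin{theorem}\label{main}
Let $M$ be a compact LCK manifold with potential, proper or not, of
dimension $n\geq2$. Then, for all $\al\in\C$ outside a discrete set,
\[
H^q(M,\Omega^p_M\otimes L_\al)=0\quad\text{for all }p,q.
\]
If $n\geq3$, one may replace $\Omega^p_M$ by any holomorphic vector
bundle $E$, with a discrete set depending on $E$.
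\end{theorem}

We deduce the theorem from three propositions, which are proved in the
following subsections.

\medskip
\noindent{\bf Step 1: vanishing for large weights.}

\begin{proposition}\label{large}
Let $E$ be a holomorphic vector bundle on $M$. For all sufficiently
large real $a$,
\[
H^q(M,E\otimes L_a)=0\ \text{ if }q\geq2,\qquad
H^q(M,E\otimes L_{-a})=0\ \text{ if }q\leq n-2.
\]
\end{proposition}

\noindent{\bf Step 2: from one weight to a generic weight.}

\begin{proposition}\label{generic}
Fix $E$ and $q$. If $H^q(M,E\otimes L_\be)=0$ for one $\be\in\C$, then
$H^q(M,E\otimes L_\al)=0$ for all $\al$ outside a discrete set.
\end{proposition}

If $n\geq3$, each $q$ satisfies $q\geq2$ or $q\leq n-2$. Thus
{\em Steps 1 and 2 prove Theorem \ref{main} for $n\geq3$.}

\medskip
\noindent{\bf Step 3: surfaces.}
If $n=2$, Steps 1 and 2 cover $q=0$ and $q=2$. The index of an elliptic
complex does not depend on terms of order zero. Therefore, for $\al$
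outside a discrete set,
\begin{equation}\label{h1}
\dim H^1(M,\Omega^p_M\otimes L_\al)
=-\chi(\Omega^p_M\otimes L_\al)=-\chi(\Omega^p_M).
\end{equation}
Serre duality gives $\chi(\Omega^2_M)=\chi(\cO_M)$, and the Fr\"olicher
spectral sequence gives $\sum_p(-1)^p\chi(\Omega^p_M)=e(M)$. So the next
proposition finishes the proof.

\begin{proposition}\label{surf}
A compact LCK surface with potential has $\chi(\cO_M)=0$ and $e(M)=0$.
\end{proposition}

\begin{remark}
The usual convention $n\geq2$ is necessary. On a curve of genus
$g\geq2$, take a harmonic form $\theta_0\neq0$ with integer periods, and
a smooth function $f$ which is strictly subharmonic near the zeros of
$\theta_0$. Then $\theta=\theta_0-\varepsilon\,df$ satisfies \eqref{pos}
for small $\varepsilon>0$, but $\chi(L_\al)=1-g\neq0$ for all $\al$.
\end{remark}

\subsection{Proof of Step 1: vanishing for large weights}

From now on, $M$ and $\tM$ carry the Hermitian metric
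\[
\omega_1:=\omega+2\sigma=\rho+3\sigma.
\]
The form $\sigma$ has rank at most one, and $0\leq2\sigma<\omega_1$. So
its eigenvalues with respect to $\omega_1$ are $0,\dots,0,x$, with
$0\leq x<\frac12$. Those of $\rho=\omega_1-3\sigma$ are then
$1,\dots,1,1-3x$. For $2\leq q\leq n$, the $q$ smallest add up to
$q-3x>\frac12$. By \eqref{curv} and \eqref{BKN}, for $a>0$ every
$E$-valued $(0,q)$-form satisfies
\[
\|\db_au\|^2+\|\db_a^*u\|^2\geq(a-C_E)\|u\|^2.
\]
For $a>C_E$ there are thus no non-zero harmonic forms, which proves the
first assertion. The second follows from the first by Serre duality:
\[
H^q(M,E\otimes L_{-a})^*\simeq H^{n-q}(M,K_M\otimes E^*\otimes L_a).
\]
This proves Proposition \ref{large}. \qed

\subsection{Proof of Step 2: from one weight to a generic weight}

By Hodge theory, the Laplacian of $\db_\be$ on $E$-valued $(0,q)$-forms
has an inverse $G$, of order $-2$, which commutes with
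$\db_\be^*\db_\be$. Put
\[
A_\al:=\db_\al\,\db_\be^*\,G+G\,\db_\be^*\,\db_\al.
\]
Then $A_\be=\id$. Since $\db_\al-\db_\be$ is multiplication by
$(\be-\al)\theta^{0,1}$, we have
\[
A_\al=\id+(\al-\be)S,
\]
where $S$ is a fixed operator of order $-1$, hence compact on $L^2$. The
eigenvalues of $S$ can accumulate only at $0$, so $A_\al$ is injective
for $\al$ outside a discrete set.

Fix such an $\al$, and let $\mathcal Z\subset L^2$ be the closed
subspace of $\db_\al$-closed forms. For $u\in\mathcal Z$, the form
$A_\al u=\db_\al(\db_\be^*Gu)$ is exact. In particular $A_\al$ maps
$\mathcal Z$ to itself. This map is injective and differs from the
identity by a compact operator, so it is surjective by the Fredholm
alternative. Hence every element of $\mathcal Z$ is $\db_\al$-exact, and
every harmonic one is zero. This proves Proposition \ref{generic}. \qed

\subsection{Proof of Step 3: surfaces}

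Let $n=2$. Proposition \ref{surf} does not involve $\theta$, and
\eqref{pos} is a $C^1$-open condition on the closed form $\theta$. So we
may assume that $\theta$ has rational periods. They are not all zero,
since $M$ has no strictly plurisubharmonic function. Thus we can take
for $\tM$ a $\Z$-covering, whose generator $t$ satisfies
$\f\circ t=c\f$ with $c>1$. Then $\f$ is proper.

\begin{lemma}\label{chi}
We have $\chi(\cO_M)=0$, and there is $a\in\R$ such that
$H^1(M,L_{a+is})=0$ for all $s\in\R$.
\end{lemma}

\begin{proof}
By \eqref{h1}, $\chi(\cO_M)\leq0$. A compact surface with $\chi(\cO)<0$
has a ruled minimal model (\cite[Theorem VI.1.1]{BHPV}), so it contains
a rational curve. But a holomorphic map $\mathbb P^1\to M$ lifts to
$\tM$, and is constant because $\f$ is strictly plurisubharmonic. Hence
$\chi(\cO_M)=0$. Now \eqref{h1} gives $H^1(M,L_\al)=0$ outside a
countable set, and some vertical line misses this set.
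\end{proof}

To compute $e(M)$ we fill a level set of $\f$, for which we need
holomorphic functions on $\tM$. Below, $C$ denotes various constants.

\begin{lemma}\label{estimate}
For every $R=c^k$, $k\in\Z$, and every $f\in C_c^\infty(\tM)$, there is
a holomorphic function $F$ on $\tM$ such that
\[
\int_{\tM}|f-F|^2\,\f^{-2a}e^{-2R\f}\leq
C\int_{\tM}|\db f|^2\,\f^{-2a}e^{-2R\f},
\]
with $C$ independent of $R$ and $f$.
\end{lemma}

\begin{proof}
Applying the isometry $t^k$, we may assume $R=1$. Put
\[
T:=e^{-\f}\circ\db_a\circ e^{\f}=\db_a-\f\,\theta^{0,1}\wedge{}.
\]
Multiplication by $\f^ae^\f$ turns $T$ into $\db$, and the $L^2$-norm
into the weighted norm above. So it suffices to show that $T$, with its
maximal domain in the $L^2$-functions, has closed range. Consider
$D:=T+T^*$ and $D_\al:=\db_\al+\db_\al^*$ on $(0,1)$-forms.

By Lemma \ref{chi} and Hodge theory, $\|v\|\leq C\|D_{a+is}v\|$ on $M$.
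The constant is locally uniform in $s$, hence uniform on
$J:=[0,2\pi/\log c]$. For a smooth, compactly supported $(0,1)$-form $u$
on $\tM$, the form
\[
u_s:=\sum_{m\in\Z}(t^m)^*(\f^{-is}u)
=\f^{-is}\sum_{m\in\Z}c^{-ims}(t^m)^*u
\]
descends to $M$, and $D_{a+is}u_s=(D_au)_s$. By Parseval's identity, the
mean of $\|u_s\|^2$ over $J$ is $\|u\|^2$, and likewise for $D_au$.
Hence $\|u\|\leq C\|D_au\|$ on $\tM$.

The difference $D-D_a$ has order zero and size $O(\f)$. So, for small
$\varepsilon$, we get $\|u\|\leq C\|Du\|$ when $u$ is supported in
$\{\f<\varepsilon\}$. The same holds when $u$ is supported in
$\{\f>1/\varepsilon\}$, by \eqref{BKN}: indeed, $T$ is the Dolbeault
operator of a line bundle with curvature $2a\rho+2\f\omega$. Cutting $u$
off near the two ends, we obtain
\begin{equation}\label{fund}
\|u\|\leq C\big(\|Du\|+\|u\|_{L^2(B)}\big),\qquad
B:=\f^{-1}\big([\varepsilon/2,\,2/\varepsilon]\big).
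\end{equation}
As $\omega_1$ is complete on $\tM$, this extends by density to all $u$
in the domains of $T$ and $T^*$ (\cite{AV}, \cite[Ch.~VIII, \S3]{Dem}).

Suppose the range of $T$ is not closed. Then neither is that of $T^*$,
so there are $(0,1)$-forms $u_j\in\overline{\im T}=(\ker T^*)^\perp$ with
$\|u_j\|=1$ and $Du_j=T^*u_j\to0$. By ellipticity and Rellich's lemma, a
subsequence converges in $L^2(B)$, and by \eqref{fund} it converges in
$L^2(\tM)$. Its limit is a unit vector lying in both $\ker T^*$ and
$(\ker T^*)^\perp$, which is impossible.
\end{proof}

\begin{lemma}\label{jets}
Holomorphic functions on $\tM$ realize all 1-jets on any finite set
$X\subset\tM$.
\end{lemma}

\begin{proof}
By Taylor's formula and strict plurisubharmonicity, $\f=\Re P+h$ on a
neighbourhood $U$ of $X$, where $P$ is holomorphic and $h\geq0$ vanishes
exactly on $X$. Choose $\zeta\in C_c^\infty(U)$ equal to $1$ near $X$,
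and $\delta>0$ with $h\geq2\delta$ on the support of $d\zeta$. Let $V$
be a neighbourhood of $X$ on which $\zeta=1$ and $h\leq\delta$.

Given $g\in\cO(U)$, apply Lemma \ref{estimate} to $f=\zeta ge^{RP}$.
Since $|e^{RP}|^2e^{-2R\f}=e^{-2Rh}$, we get $F_R\in\cO(\tM)$ with
\[
e^{-2R\delta}\int_V|g-e^{-RP}F_R|^2\leq Ce^{-4R\delta},
\]
where $C$ does not depend on $R$. By the Cauchy estimates, the 1-jet of
$e^{-RP}F_R$ on $X$ tends to that of $g$ as $R\to\infty$. Let $g$ run
through finitely many functions whose jets form a basis. For large $R$
the jets of the functions $e^{-RP}F_R$ also form a basis, and hence so
do the jets of the $F_R$.
\end{proof}

We use three classical facts on Stein spaces.
\begin{description}
\item[(i)] A compact connected strictly pseudoconvex CR 3-manifold which
is CR embedded in $\C^N$ is the smooth boundary of a compact space whose
interior is a normal Stein surface with finitely many singular points
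(\cite[Theorem 10.4]{HL}, in the form \cite[Theorem $10.4'$]{HL2}).
\item[(ii)] A relatively compact strictly pseudoconvex domain in a
complex space is Stein if it has no compact subvarieties of positive
dimension (\cite{Grauert}).
\item[(iii)] On a normal Stein surface, a holomorphic function defined
near infinity agrees near infinity with a unique global holomorphic
function (Hartogs' theorem, \cite[Ch.~I]{BS}).
\end{description}

\begin{proof}[Proof of Proposition \ref{surf}]
It remains to show that $e(M)=0$. Let $r$ be a regular value of $\f$,
and put $Y:=\f^{-1}(r)$, $W:=\f^{-1}([r,cr])$. By Lemma \ref{jets} and
compactness, finitely many holomorphic functions embed $Y$ in $\C^N$.
Applying (i) to each component, we find a normal Stein surface $Z$
bounded by $Y$. By Lewy's local extension theorem for CR functions, a
collar of $Y$ in $Z$ is biholomorphic to a collar of $Y$ in $\{\f<r\}$,
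by a map which is the identity on $Y$. So we can glue, and form
\[
Z':=Z\cup\{r\leq\f<cr\},
\]
a strictly pseudoconvex domain in $Z\cup\{\f\geq r\}$ with boundary
$t(Y)$. By the maximum principle for $\f$, a compact irreducible
subvariety of $Z'$ of positive dimension would lie in the Stein space
$Z$. So there is none, and $Z'$ is Stein by (ii).

The map $t$ identifies a collar of the boundary of $Z$ with one of $Z'$.
Embed $Z$ and $Z'$ as closed subvarieties of affine spaces, and apply
(iii) to the coordinates of $t$ and $t^{-1}$. By the identity theorem,
the extensions are mutually inverse maps between $Z$ and $Z'$. Hence
$e(Z')=e(Z)$. Since $M$ is obtained from $W$ by gluing $Y$ to $t(Y)$,
\[
e(M)=e(W)-e(Y)=e(Z')-e(Z)=0.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Vanishing of weighted Bott--Chern cohomology}

We finish by recovering \cite[Corollary 4.2]{OVV}, through a standard
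argument on double complexes. Put
$\partial_\al:=\partial-\al\,\theta^{1,0}\wedge{}$. {\bf The weighted
Bott--Chern group} $H^{p,q}_{BC}(M,L_\al)$ is the space of $(p,q)$-forms
killed by $\partial_\al$ and $\db_\al$, modulo the image of
$\partial_\al\db_\al$.

\begin{corollary}
Let $M$ be a compact LCK manifold with potential. For $\al$ outside a
discrete set, $H^{p,q}_{BC}(M,L_\al)=0$ for all $p,q$. In particular,
the $dd^c$-lemma with values in $L_\al$ holds in every bidegree.
\end{corollary}

\begin{proof}
Suppose that neither $\al$ nor $\bar\al$ is exceptional in Theorem
\ref{main}. Then $\db_\al$ has no cohomology. Neither has
$\partial_\al$, which is the complex conjugate of $\db_{\bar\al}$. We
use descending induction on $p$, the case $p>n$ being trivial.

Let $\eta$ be a $(p,q)$-form killed by both operators, and write
$\eta=\db_\al\xi$. The $(p+1,q-1)$-form $\partial_\al\xi$ is also killed
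by both, so $\partial_\al\xi=\partial_\al\db_\al\gamma$ by induction.
Then $\xi-\db_\al\gamma=\partial_\al\nu$ for some $\nu$, and
$\eta=-\partial_\al\db_\al\nu$.
\end{proof}

\end{document}
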